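# A short proof of the renorming theorem for property (β)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth, Kutzarova, Lancien and Randrianarivony characterized the Banach spaces, separable or not, that have an equivalent norm with property (β) of Rolewicz. We prove their theorem from textbook facts alone. The main tool is a bounded weight $h$ on the dual ball for which $\sup_f(1+\varepsilon h(f))|f(x)|$ is an asymptotically uniformly smooth norm of power type. This formula replaces the renorming theorem of Knaust–Odell–Schlumprecht and Raja. Its integral in $\varepsilon$ gives the simultaneous smooth and convex renorming. We also correct the dependence of one constant in the original statement.

## 1. The theorem

All Banach spaces are real and infinite-dimensional. We write $B_X$ and $S_X$ for the unit ball and sphere, and $\rightharpoonup$ for weak convergence.

**Moduli.** With $Y$ ranging over closed subspaces of finite codimension, put
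$$\rho(t)=\sup_{x\in S_X}\inf_Y\sup_{y\in S_Y}\|x+ty\|-1,\qquad 
\delta(t)=\inf_{x\in S_X}\sup_Y\inf_{y\in S_Y}\|x+ty\|-1 .$$
Both lie in $[0,t]$. The norm is *$p$-AUS* (asymptotically uniformly smooth of power type $p$) if $\rho(t)\le At^p$ for some $A\ge1$ and all $t>0$. It is *$q$-AUC* (asymptotically uniformly convex of power type $q$) if $\delta(t)\ge ct^q$ on $(0,1]$ for some $c>0$.

Let $\beta(t)$ be the supremum of those $b\ge0$ such that, for every $x\in B_X$ and every $t$-separated sequence $(x_n)$ in $B_X$, some $n$ satisfies $\|x+x_n\|\le2-2b$. The norm has *property $(\beta)$ with power type $r$* if $\beta(t)\ge ct^r$ on $(0,1]$ for some $c>0$.

**Szlenk index.** For a weak\* compact set $K\subset X^*$, the set $s_\varepsilon K$ is obtained by removing all relatively weak\* open subsets of diameter less than $\varepsilon$. By compactness, $\mathrm{Sz}(X)\le\omega$ means that for every $\varepsilon>0$ some finite iterate $s_\varepsilon^mB_{X^*}$ is empty. By monotonicity and scaling, this condition is unchanged by equivalent renorming.

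**Blockings.** A *blocking* of a basic sequence $(e_j)$ consists of the spaces $E_k=\operatorname{span}\{e_j:n_k\le j<n_{k+1}\}$, where $1=n_1<n_2<\cdots$. Vectors are *successive* if they are supported on successive disjoint finite intervals of blocks. The blocking has *$(C,q,p)$-estimates* if all successive $x_1,\dots,x_l$ satisfy
$$C^{-1}\Big(\sum\|x_i\|^q\Big)^{1/q}\le\Big\|\sum x_i\Big\|\le C\Big(\sum\|x_i\|^p\Big)^{1/p}.$$

**Theorem.** *For a reflexive Banach space $X$, the following are equivalent.*

- **(i)** *$\mathrm{Sz}(X)\le\omega$ and $\mathrm{Sz}(X^*)\le\omega$.*
- **(ii)** *For some $p,q\in(1,\infty)$, $X$ has an equivalent $p$-AUS norm and an equivalent $q$-AUC norm.*
- **(iii)** *For some $p,q\in(1,\infty)$, $X$ has an equivalent norm that is both $p$-AUS and $q$-AUC.*
- **(iv)** *For some $r\in(1,\infty)$, $X$ has an equivalent norm with property $(\beta)$ with power type $r$.*
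- **(v)** *There are $1<p\le q<\infty$ such that every basic sequence in $X$ has a blocking with $(600\kappa,q,p)$-estimates, where $\kappa$ is its basis constant.*
- **(vi)** *Every basic sequence in $X$ with basis constant at most $2$ has a blocking with $(C,q,p)$-estimates, for some $C$ and $1<p\le q<\infty$ that may depend on the sequence.*

This is Theorem 4.2 of [6], with one necessary correction.

**The correction.** In the arXiv version of [6], condition (v) asks for one constant $C$ that works for all basic sequences. This fails in $\ell_2$, which satisfies (i)–(iv).

To see this, let $(b_n)$ be the unit vector basis, let $S$ be the right shift, and fix $0<a<1$. The vectors $e_n=(I-aS)^{-1}b_n=\sum_{j\ge0}a^jb_{n+j}$ form a basis. Its $n$th projection sends $x$ to $(x_1,\dots,x_n,ax_n,a^2x_n,\dots)$, so
$$\kappa=(1-a^2)^{-1/2}=\|e_n\|,\qquad\text{while}\qquad \|e_n-ae_{n+1}\|=1 .$$
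Every blocking separates some $e_n$ from $e_{n+1}$. The lower estimate then forces $C\ge\kappa$, and $\kappa\to\infty$ as $a\to1$.

Thus the linear dependence on $\kappa$ in our (v) is best possible. The original condition implies (vi), so the original implication (v)⇒(i) is contained in the Theorem.

## 2. Earlier proofs and what is new

The proof in [6] combines the following ingredients. None of them is assumed here.

| Ingredient in [6] | Replacement |
|---|---|
| The AUS renorming theorem of Knaust–Odell–Schlumprecht [12] and Raja [17] | An explicit weighted supremum (Lemma 2, Proposition 3) |
| Two-sided Young duality of the moduli, and Asplund averaging built from sums of dual norms | The easy half of the duality, and the integral of the same supremum (§5) |
| The quantitative $(\beta)$ theorem of [7] | A direct convexity estimate (§6) |
| Reduction to subspaces and quotients with bases by transfinite trees, then the separable theorem [5], which builds on [13] | The inclusion $D_\theta B\subset\theta B$ (Lemma 4) |
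| Prus's blocking theorem [16], used in both directions | A telescoping sum and Mazur's selection (§7) |

There are other proofs of the AUS renorming theorem, by Godefroy, Kalton and Lancien [10] in the separable case and by Causey [3] in general. Causey and Dilworth [4] treat ordinal and operator versions of these properties.

Baudier and Lancien [1] removed the reduction to bases from (iv)⇒(i), using pruning of weakly null trees and a Gurarii–Gurarii induction. They still invoke the AUS renorming theorem and the averaging of [6]. See also their book [2, §5.6]. The recent simultaneous renorming of [8] concerns the classical moduli, not the asymptotic ones.

**What is new** is the proof, together with the correction of (v). To my knowledge, neither the use of the norms (5) below nor the two-step derivation argument for (iv)⇒(i) has appeared before. One estimate for these norms gives the smooth renorming, the convex renorming, the norms to be averaged, and the uniform constants in (v). We need no separable reduction, transfinite induction, pruning lemma, or convexification of derived sets. The Theorem asserts only the existence of exponents, and we do not optimize them.

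Several ideas are borrowed:

- Lemma 1 is Lancien's submultiplicativity argument [14], applied to a derivation by a measure of noncompactness, as in [15].
- Summing over derived sets at all scales is familiar from [14, 17].
- Weighted suprema of functionals are a standard device in polyhedral renorming; see [9].
- Averaging smooth approximations of a convex norm is the John–Zizler form [11] of Asplund's method, also used in [6].
- The odd/even splitting and duality in §7 are classical blocking techniques; compare [16].

## 3. Standard tools

From now on all spaces are reflexive. Besides Hahn–Banach, Fatou's lemma and weak lower semicontinuity of norms, we use two textbook facts.

**Eberlein–Šmulian.** Bounded sequences have weakly convergent subsequences. Every point in the weak closure of a bounded set is the weak limit of a sequence from that set.

**Mazur's selection lemma.** Let $F$ be a finite-dimensional subspace, let $\eta>0$, and let $u_n\rightharpoonup0$ with $\inf\|u_n\|>0$. For all large $n$ we have $\|z\|\le(1+\eta)\|z+\lambda u_n\|$ for all $z\in F$ and $\lambda\in\mathbb R$.

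The first fact gives the usual sequential form of the moduli:
$$\begin{aligned}
1+\rho(t)&=\sup\{\limsup\|x+u_n\|:\ \|x\|\le1,\ u_n\rightharpoonup0,\ \|u_n\|\le t\},\\
1+\delta(t)&=\inf\{\liminf\|x+u_n\|:\ \|x\|=1,\ u_n\rightharpoonup0,\ \|u_n\|\ge t\}.
\end{aligned}\tag{1}$$
In both formulas one may restrict to $\|x\|=1$ and $\|u_n\|=t$.

Indeed, a weakly null sequence satisfies $\operatorname{dist}(u_n,Y)\to0$ for every $Y$ of finite codimension. Conversely, a subset of $S_X$ meeting every such $Y$ has $0$ in its weak closure, so it contains a weakly null sequence. This proves the restricted formulas. To remove the restriction for $\rho$, note that a convex function has the same supremum on a ball as on its sphere. For $\delta$, shortening $u_n$ to length $t$ gives a norm at most $\max(1,\|x+u_n\|)$, and $\liminf\|x+u_n\|\ge1$.

**Pairing.** If $v_n\rightharpoonup0$ in $Z^*$, then along a subsequence there are $u_n\in Z$ with
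$$u_n\rightharpoonup0,\qquad\|u_n\|\le2,\qquad v_n(u_n)-\|v_n\|\to0.\tag{2}$$
Take $z_n\in S_Z$ norming $v_n$, pass to a subsequence with $z_n\rightharpoonup z$, and put $u_n=z_n-z$.

## 4. A weight on the dual ball

For a weakly compact set $K$, let $D_\varepsilon K$ be what remains after removing all relatively weakly open subsets that can be covered by finitely many closed balls of radius $\varepsilon$. This set is weakly compact, increases with $K$, and decreases with $\varepsilon$. The definition gives at once
$$D_\varepsilon(K\cup L)=D_\varepsilon K\cup D_\varepsilon L,\qquad D_{\lambda\varepsilon}(z+\lambda K)=z+\lambda D_\varepsilon K\quad(\lambda>0).$$
The operation is also local: if $V$ is weakly open and $V\cap K\subset L$, then $V\cap D_\varepsilon K\subset D_\varepsilon L$. These three properties pass to the iterates $D_\varepsilon^m$.

We need two more observations.

- **(D1)** If $z\in D_\varepsilon K$, there are $z_n\in K$ with $z_n\rightharpoonup z$ and $\|z_n-z\|>\varepsilon$. This follows from Eberlein–Šmulian.
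- **(D2)** If $z\in K\setminus D_\varepsilon K$, some relative weak neighbourhood of $z$ lies within distance $2\varepsilon$ of $z$. To get it, take a finitely covered neighbourhood and remove the covering balls that miss $z$. These balls are weakly closed.

In particular $s_{5\varepsilon}K\subset D_\varepsilon K\subset s_\varepsilon K$. So $D$ can replace $s$ in the definition of $\mathrm{Sz}(X)\le\omega$. In this section, write $B=B_{X^*}$.

**Lemma 1.** *If $D_\theta^mB=\emptyset$ for some $0<\theta<1$ and $m\ge1$, then $D_{\theta^k}^{m^k}B=\emptyset$ for all $k\ge1$. In particular $\mathrm{Sz}(X)\le\omega$.*

*Proof.* Suppose that $V$ is weakly open and $V\cap K$ lies in a finite union $\bigcup_i(z_i+\varepsilon B)$. Then
$$V\cap D^m_{\theta\varepsilon}K\subset\bigcup_i\big(z_i+\varepsilon D_\theta^mB\big)=\emptyset .$$
Thus $D^m_{\theta\varepsilon}K\subset D_\varepsilon K$ for every $K$. Hence $D^{mj}_{\theta\varepsilon}B\subset D^j_\varepsilon B$ for all $j$, and induction on $k$ finishes the proof. ∎

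A *$\gamma$-weight* on a unit ball is a function $h$ with values in $[0,1]$ such that
$$f_n\rightharpoonup f,\quad\|f_n-f\|\to s\quad\Longrightarrow\quad\limsup h(f_n)\le h(f)-(s/4)^\gamma.\tag{3}$$
No convexity or symmetry is required.

**Lemma 2.** *If $\mathrm{Sz}(X)\le\omega$, then $B$ carries a $\gamma$-weight for every sufficiently large $\gamma$.*

*Proof.* Choose $m$ with $D^m_{1/2}B=\emptyset$, and let $2^\gamma\ge2m$. For $f\in B$, let $r_k(f)$ be the largest $j\ge0$ with $f\in D^j_{2^{-k}}B$. By Lemma 1, $r_k<m^k$. So the series
$$h=\sum_{k\ge1}(2m)^{-k}r_k\tag{4}$$
converges uniformly, and $0\le h\le1$.

Let $f_n\rightharpoonup f$ in $B$ with $\|f_n-f\|\to s$. The derived sets are weakly closed, so for each $k$ we eventually have $r_k(f_n)\le r_k(f)$. This settles the case $s=0$.

If $0<s\le2$, choose $k\ge1$ with $s/4\le2^{-k}<s/2$. Put $K=D_{2^{-k}}^{r_k(f)}B$, so that $f\in K\setminus D_{2^{-k}}K$. By (D2), eventually $f_n\notin K$, that is, $r_k(f_n)\le r_k(f)-1$. The $k$th term of (4) therefore drops by at least $(2m)^{-k}\ge2^{-k\gamma}\ge(s/4)^\gamma$. ∎

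## 5. The renorming

Let $h$ be a $\gamma$-weight on $B_{X^*}$ with $\gamma\ge3$, and put $p=\gamma/(\gamma-1)\in(1,\frac32]$. For $0<\varepsilon\le1$, define
$$N_\varepsilon(x)=\sup_{f\in B_{X^*}}\big(1+\varepsilon h(f)\big)|f(x)| .\tag{5}$$
This is a norm, and $\|x\|\le N_\varepsilon(x)\le(1+\varepsilon)\|x\|$.

**Proposition 3.** *If $\|x\|=1$, $u_n\rightharpoonup0$ and $\|u_n\|\le t$, then*
$$L:=\limsup N_\varepsilon(x+u_n)\le N_\varepsilon(x)+48\,\varepsilon^{-1/2}t^p .$$

The idea is that a functional can detect $u_n$ only by staying away from its weak limit, and by (3) this costs weight.

*Proof.* Since $p-1\le\frac12$, it suffices to show that $L-N_\varepsilon(x)\le8t(32t/\varepsilon)^{p-1}$. For $t>1/8$ this follows from $N_\varepsilon(u_n)\le2t$. So let $t\le1/8$.

Choose $f_n\in B_{X^*}$ attaining the supremum for $x+u_n$ to within $1/n$. Pass to a subsequence along which $N_\varepsilon(x+u_n)\to L$, $f_n\rightharpoonup f$, and $\|f_n-f\|$ converges. Call this last limit $4\sigma$, so that $\sigma\le\frac12$.

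We have $f_n(x)\to f(x)$. Since $f(u_n)\to0$, we also have $\limsup|f_n(u_n)|\le4\sigma t$. By (3),
$$L\le\big(1+\varepsilon h(f)-\varepsilon\sigma^\gamma\big)|f(x)|+8\sigma t .$$
Weak lower semicontinuity gives $L\ge1$. Hence $1\le2|f(x)|+\frac12$, so $|f(x)|\ge\frac14$. Consequently
$$L-N_\varepsilon(x)\le8\sigma t-\tfrac14\varepsilon\sigma^\gamma .$$
The right side is positive only if $\sigma<(32t/\varepsilon)^{p-1}$, and then it is at most $8t(32t/\varepsilon)^{p-1}$. ∎

To turn such estimates into moduli, we rescale. Suppose $\|\cdot\|\le N\le2\|\cdot\|$, $N(x)=1$ and $N(u_n)=t$. Then
$$\tfrac12\le\|x\|\le1,\qquad t/2\le\|u_n\|/\|x\|\le2t .\tag{6}$$
Applying Proposition 3 to $x/\|x\|$ and $u_n/\|x\|$ gives
$$\rho_{N_1}(t)\le48(2t)^p\le140\,t^p\qquad(t>0).\tag{7}$$

### Proof of (i)⇒(iii)

*Step 1: a convex norm.* Apply Lemma 2 and (7) to $X^*$. By reflexivity, we may renorm $X$ so that $\rho_{X^*}(t)\le At^{p_0}$, with $A\ge1$ and $p_0>1$. We claim that $X$ is then $q$-AUC, where $q=p_0/(p_0-1)$.

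Let $\|x\|=1$, $u_n\rightharpoonup0$ and $\|u_n\|=t\le1$. Pass to a subsequence along which $\|x+u_n\|$ tends to its lower limit $\ell$. Choose $f\in S_{X^*}$ with $f(x)=1$. By (2), along a further subsequence there are $g_n\rightharpoonup0$ in $X^*$ with $\|g_n\|\le2$ and $g_n(u_n)\to t$. For $\sigma>0$,
$$1+\sigma t=\lim\,(f+\sigma g_n)(x+u_n)\le\big(1+A(2\sigma)^{p_0}\big)\ell .$$
Choose $\sigma$ so that $A(2\sigma)^{p_0}=\sigma t/2$. Then $\sigma t\le1$, and $\sigma t$ is a constant multiple of $t^q$. We get $\ell\ge1+\sigma t/3$, which proves the claim.

*Step 2: integration.* Keep this $q$-AUC norm $\|\cdot\|$, with modulus $\delta$. Since $\mathrm{Sz}(X)\le\omega$, its dual ball carries a $\gamma$-weight for some $\gamma\ge3$. Form the norms (5), which are monotone in $\varepsilon$, and put
$$|x|=\int_0^1N_\varepsilon(x)\,d\varepsilon .$$
This is a norm, and $\|\cdot\|\le|\cdot|\le2\|\cdot\|$. Let $\|x\|=1$ and $u_n\rightharpoonup0$. The integrands $N_\varepsilon(x+u_n)$ are uniformly bounded, so Fatou's lemma applies in both directions.

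If $\|u_n\|\le t$, integrating Proposition 3 gives
$$\limsup|x+u_n|\le|x|+96\,t^p .$$

Now suppose $\|u_n\|\ge t$, where $t\le1$. Then $\liminf N_\varepsilon(x+u_n)$ is at least $N_\varepsilon(x)$, by weak lower semicontinuity. It is also at least $1+\delta(t)\ge N_\varepsilon(x)+\delta(t)-\varepsilon$. Hence
$$\liminf|x+u_n|\ge|x|+\int_0^1\max\{0,\delta(t)-\varepsilon\}\,d\varepsilon=|x|+\tfrac12\delta(t)^2 .$$

By (6), we obtain $\rho_{|\cdot|}(t)\le96(2t)^p$ for all $t>0$, and $\delta_{|\cdot|}(t)\ge\frac14\delta(t/2)^2$ for $t\le1$. So $|\cdot|$ is both $p$-AUS and $2q$-AUC. ∎

The implication (iii)⇒(ii) is trivial.

## 6. Property (β) and the return to the Szlenk index

### Proof of (iii)⇒(iv)

Assume $\rho(t)\le At^p$ and $\delta(t)\ge ct^q$. Let $0<t\le1$, let $x\in B_X$, and let $(x_n)\subset B_X$ be $t$-separated. Along a subsequence, $x_n=y+u_n$ with $y\in B_X$, $u_n\rightharpoonup0$ and $t/2\le\|u_n\|\le2$. By (1), $\|y\|(1+\delta(t/2))\le1$. So
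$$\|y\|\le1-d,\qquad\text{where } d=\tfrac12\delta(t/2)\in(0,\tfrac14].$$

Define $\lambda>0$ by $A(4\lambda)^p=\lambda d/2$; then $\lambda\le\frac14$. Put
$$w_n=(1-\lambda)x+\lambda x_n=\big((1-\lambda)x+\lambda y\big)+\lambda u_n .$$
The bracket has norm at most $R=1-\lambda d\in[\frac12,1]$. By (1),
$$\limsup\|w_n\|\le R\big(1+\rho(2\lambda/R)\big)\le1-\lambda d+A(4\lambda)^p=1-\lambda d/2 .$$
The midpoint $(x+x_n)/2$ is a convex combination of $w_n$ and $x_n$, with weight $\frac1{2(1-\lambda)}\ge\frac12$ on $w_n$. Therefore $\beta(t)\ge\lambda d/4\ge c't^{qp/(p-1)}$, with $c'>0$ independent of $t$. ∎

**Lemma 4.**

- (a) *If $\delta(1/2)>0$, then $\mathrm{Sz}(X^*)\le\omega$.*
- (b) *If $\rho(t)<t$ for some $t>0$, then $\mathrm{Sz}(X)\le\omega$.*

*Proof.* Let $B=B_X$ in (a) and $B=B_{X^*}$ in (b). It suffices to find $\theta<1$ with $D_\theta B\subset\theta B$. Then $D^2_\theta B=\emptyset$, and Lemma 1 applies.

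(a) Put $\theta=(1+\delta(1/2))^{-1}\in[\frac23,1)$, and let $0\ne x\in D_\theta B$. By (D1), there are $u_n\rightharpoonup0$ with $x+u_n\in B$ and $\|u_n\|>\theta\ge\|x\|/2$. By (1), $\|x\|(1+\delta(1/2))\le1$, so $\|x\|\le\theta$.

(b) Choose $0<\alpha<\theta<1$ with $1+\rho(t)<\alpha(1+t)$. Let $f\in B$ with $\|f\|>\theta$. Pick $x\in S_X$ with $f(x)>\alpha$. Then pick $Y$ of finite codimension with $\|x+ty\|\le\alpha(1+t)$ for all $y\in S_Y$.

The set $V=\{g\in B:g(x)>\alpha\}$ is a relatively weakly open neighbourhood of $f$. For $g\in V$ and $y\in S_Y$,
$$t\,g(y)\le\|x+ty\|-g(x)\le\alpha t .$$
So $\|g|_Y\|\le\alpha$, and Hahn–Banach gives $V\subset2B_{Y^\perp}+\alpha B$. Since $Y^\perp$ is finite-dimensional, finitely many balls of radius $\theta$ cover $V$. Thus $f\notin D_\theta B$. ∎

Applying Lemma 4 to the two norms in (ii) proves **(ii)⇒(i)**.

### Proof of (iv)⇒(i)

Use the norm given by (iv), and fix $0<b<\beta(1/4)$. Suppose that $y,y_n\in B_X$, $y_n\rightharpoonup z$ and $\inf\|y_n-z\|>\frac14$. Since $\liminf_n\|y_k-y_n\|\ge\|y_k-z\|$, every subsequence of $(y_n)$ has a $\frac14$-separated subsequence. Hence
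$$\limsup\|y+y_n\|\le2-2b.\tag{8}$$

Now let $\|x\|=\|u_n\|=1$ and $u_n\rightharpoonup0$. Taking $y=x$ and $y_n=u_n$ in (8) shows that $\rho(1)\le1-2b$.

Next, let $\liminf\|x+u_n/2\|<R<2$. Along a subsequence, (8) applies to $y=x/R$ and $y_n=(x+u_n/2)/R$. Since $y+y_n\rightharpoonup2x/R$, it gives $1/R\le1-b$. Thus $\delta(1/2)\ge b$, and Lemma 4 yields (i). ∎

## 7. Blockings

**Lemma 5.** *Let $(e_j)$ be a basic sequence in a reflexive space with $\rho(t)\le At^p$ for all $t>0$. There is a function $\varphi:\mathbb N\to\mathbb N$ such that, for every blocking with $n_{k+1}\ge\varphi(n_k)$, all successive vectors satisfy*
$$\Big\|\sum x_i\Big\|\le(A+3)\Big(\sum\|x_i\|^p\Big)^{1/p}.$$

*Proof.* Put $G(x)=\max(1,\|x\|)$. Applying (1) to $x/G(x)$ shows that
$$\limsup G(x+y_k)\le G(x)+A\limsup\|y_k\|^p\qquad\text{whenever } y_k\rightharpoonup0.\tag{9}$$
We claim that for each $n$ there is $\varphi(n)>n$ such that
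$$G(x+y)\le G(x)+A\|y\|^p+2^{-n}\tag{10}$$
for all $x\in\operatorname{span}\{e_j:j<n\}$ with $\|x\|\le n$, and all $y\in\operatorname{span}\{e_j:j\ge\varphi(n)\}$ with $\|y\|\le1$.

Otherwise there are counterexamples $x_k,y_k$ with $y_k$ supported beyond $k$. Along a subsequence, $x_k$ converges in norm, $\|y_k\|$ converges, and $y_k$ converges weakly. The weak limit lies in the closed span of $(e_j)$ and has all coordinates zero, so it is $0$. Since $G$ is $1$-Lipschitz, this contradicts (9).

Now let $x_1,\dots,x_l$ be nonzero and successive, with $l\ge2$ and $\sum\|x_i\|^p=1$. Put $S_i=x_i+x_{i-2}+x_{i-4}+\cdots$. For $i\ge3$, choose a block $E_k$ that meets the support of $x_{i-1}$. It lies strictly between the supports of $S_{i-2}$ and $x_i$, and $n_k\ge i-1\ge\|S_{i-2}\|$. So (10) gives
$$G(S_i)\le G(S_{i-2})+A\|x_i\|^p+2^{1-i}.$$
Since $G(S_1)=G(S_2)=1$, summing yields $\|\sum x_i\|\le G(S_l)+G(S_{l-1})\le A+3$. ∎

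### Proof of (i)⇒(v)

By Lemma 2, both $B_{X^*}$ and $B_X$ carry $q$-weights for some $q\ge3$. Put $p=q/(q-1)$.

Let $(e_j)$ be a basic sequence with basis constant $\kappa$ and closed span $Y$. The weight on $B_X$ restricts to a $q$-weight on $B_Y=B_{Y^{**}}$. By (7), each of $X$ and $Y^*$ has a norm between $\|\cdot\|$ and $2\|\cdot\|$ with $\rho(t)\le140t^p$.

Apply Lemma 5, with these norms, to $(e_j)$ in $X$ and to the basic sequence of coordinate functionals $(e_j^*)$ in $Y^*$. Choose one sequence $(n_k)$ that grows fast enough for both. In the original norms, both blockings satisfy the upper $\ell_p$ estimate with constant $2\cdot143\le300$.

It remains to prove the lower estimate. Let $x_1,\dots,x_l$ be successive. Compose a norming functional for $x_i$ with the basis projection onto its interval of blocks. This gives successive $f_i\in Y^*$ with $\|f_i\|\le2\kappa$, $f_i(x_i)=\|x_i\|$, and $f_i(x_k)=0$ for $k\ne i$. For all scalars $a_i$,
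$$\sum a_i\|x_i\|=\Big(\sum a_if_i\Big)\Big(\sum x_i\Big)\le600\kappa\Big(\sum|a_i|^p\Big)^{1/p}\Big\|\sum x_i\Big\| .$$
Taking the supremum over the unit ball of $\ell_p^l$ gives the lower $\ell_q$ estimate. ∎

The implication (v)⇒(vi) is trivial.

### Proof of (vi)⇒(i)

Suppose (i) fails. Then for $Z=X$ or $Z=X^*$ there is $\varepsilon>0$ such that $D^m_\varepsilon B_Z\ne\emptyset$ for every $m$.

For each $m$, repeated use of (D1) gives points $z_a\in D_\varepsilon^{m-|a|}B_Z$, indexed by the sequences $a$ of positive integers of length $|a|\le m$, such that
$$z_{a,n}\rightharpoonup z_a,\qquad\|z_{a,n}-z_a\|>\varepsilon\qquad(|a|<m).$$
We suppress $m$ in the notation. While building this tree, attach to each $a$ with $|a|<m$ a weakly null sequence $(u_{a,n})_n$ in $X$ with $\varepsilon/2\le\|u_{a,n}\|\le2$, as follows.

- If $Z=X$, put $u_{a,n}=z_{a,n}-z_a$.
- If $Z=X^*$, apply (2) to $z_{a,n}-z_a$. Since $z_a(u_{a,n})\to0$, after passing to a subsequence we have $z_{a,n}(u_{a,n})\ge\varepsilon/2$ for all $n$.

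Over all $m$ and $a$, these are countably many sequences. Run Mazur's selection, visiting each sequence infinitely often, with errors satisfying $\prod(1+\eta_j)\le2$. This produces one basic sequence $(e_j)$, with basis constant at most $2$, that contains infinitely many terms of each of them. By (vi), it has a blocking with $(C,q,p)$-estimates.

Fix $m$. Choose a branch $\emptyset=a_0,a_1,\dots,a_m$ of the $m$th tree so that the vectors $x_i=u_{a_i}$ are terms of $(e_j)$ lying in strictly increasing blocks. At each step there are infinitely many admissible choices.

If $Z=X$, the sum telescopes, and
$$C^{-1}\varepsilon m^{1/q}\le\Big\|\sum x_i\Big\|=\|z_{a_m}-z_{a_0}\|\le2 .$$

If $Z=X^*$, the convergence $z_{a,n}\rightharpoonup z_a$ lets us also require at step $i$ that
$$|(z_{a_i}-z_{a_{i-1}})(x_1+\dots+x_{i-1})|\le\varepsilon/4 .$$
Then $z_{a_i}(x_1+\dots+x_i)$ increases by at least $\varepsilon/4$ at each step, so
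$$m\varepsilon/4\le\Big\|\sum x_i\Big\|\le2Cm^{1/p}.$$

In either case we get a contradiction for large $m$. This completes the proof of the Theorem. ∎
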